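\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{On the Capacity of Recoverable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,l)$-recoverable system is a shift-invariant set of $q$-ary sequences in which every burst of $k$ erased letters can be restored, by one fixed rule, from the $l$ letters on either side. Elishco and Barg introduced these systems, bounded their capacity $C_q(k,l)$ by $l/(k+l)$, and attained the bound in two families of cases. We determine exactly when it is attained: $C_q(k,l)=l/(k+l)$ if and only if $q$ is a perfect $n$-th power, where $n=(k+l)/\gcd(k,l)$. We also give upper and lower bounds for all $q$, $k$ and $l$. The upper bound comes from an integrality property of the Perron eigenvectors of the system, and the lower bound from random coding with expurgation. They show that the gap to $l/(k+l)$ is $O(\log(k+l)/(k+l))$ over every alphabet.

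We find the exact order of the gap in two regimes: large alphabets when one of $k,l$ divides the other, and long neighborhoods when $q$ and $k$ are fixed. For $k=l=1$ the optimal growth rate is $\sqrt q-\theta+O(\theta^2)$, where $\theta$ is the distance from $\sqrt q$ to the nearest integer.
\end{abstract}

\begin{IEEEkeywords}
Recoverable systems, storage codes, burst erasures, constrained coding, topological entropy.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{L}{ocal} repair is a basic requirement of large storage systems. A lost symbol should be rebuilt from symbols stored nearby, at the smallest possible cost in redundancy. On a finite graph this is the storage capacity problem~\cite{mazumdar}, also studied as a guessing game~\cite{riis}, and each vertex has a repair rule of its own. On a long homogeneous medium it is natural to ask for one rule that works everywhere, so that the repair mechanism need not know its position. Ordinary block codes do not have this property, since their decoders must be told where the blocks begin.

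Elishco and Barg~\cite{EB} formalized this requirement through $(k,l)$-recoverable systems and posed the problem of finding their capacity $C_q(k,l)$. They proved the upper bound $l/(k+l)$. They attained it when $k=l$ and $q$ is a square, and when $l=1$ and $q$ is a $(k+1)$-st power. They found $C_2(1,1)\approx0.4057$ by examining all binary rules, gave two constructions for $k=l=1$ and non-square $q$, and proved $C_q(k,l)\ge(\log_q2)/(k+2)$ for $q\ge3$ and $2\le k<l$. Later papers obtain capacities on lines and grids without shift invariance~\cite{BEGWY}, or analyze particular two-dimensional systems~\cite{WBK,BKW}. As far as we know, $(q,k,l)=(2,1,1)$ was the only case in which the bound had been shown to be strict, and it was open for which parameters it is tight.

This paper settles that question. The bound is attained precisely when $q^{l/(k+l)}$ is an integer. The converse is quantitative. In a system that nearly attains the bound, certain counts of words are nearly constant. Since counts are integers, certain powers of $q$ must then be close to integers. A classical analogue is that a $0$--$1$ matrix whose square is the all-ones matrix has square order~\cite{knuth}. The arithmetic of the alphabet size also matters for guessing games on odd cycles~\cite{ARS}.

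For the remaining parameters we estimate the gap. A random construction shows that using a single rule costs only $O(\log(k+l))$ bits per $k+l$ letters, over any alphabet. Structured constructions match our converse up to constant factors in two regimes, and for $k=l=1$ a refined converse gives the leading constant. We do not obtain an exact formula for the capacity when the bound is strict.

Section~\ref{sec:statement} fixes the model and Section~\ref{sec:results} states the results. The general bounds are proved in Section~\ref{sec:bounds}. Perfect powers are treated in Section~\ref{sec:power}, large alphabets in Section~\ref{sec:large}, the case $k=l=1$ in Section~\ref{sec:nearest}, and long neighborhoods in Section~\ref{sec:long}. Section~\ref{sec:concl} lists what remains open.

\section{Problem Statement}
\label{sec:statement}

Let $Q$ be an alphabet of size $q\ge2$ and let $k,l\ge1$. Throughout,
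\begin{equation}
L=k+l,\qquad g=\gcd(k,l),\qquad n=L/g .
\end{equation}
Intervals of positions are intervals of integers, $\Z_t$ is the ring of integers modulo $t$, and $\|\xi\|$ is the distance from $\xi$ to the nearest integer.

\subsection{Erasure Model}

A \emph{burst} is an interval $J=[\beta,\beta+k)$. Its \emph{neighborhood} is
\begin{equation}
\cN(J)=[\beta-l,\beta)\cup[\beta+k,\beta+L).
\end{equation}
Two of our constructions use the following observation.

\begin{lemma}
\label{lem:window}
If an interval $I$ of length $L$ meets a burst $J$, then $I\cap\cN(J)$ consists of exactly $l$ positions, and their residues modulo $L$ are cyclically consecutive.
\end{lemma}
\begin{proof}
Take $\beta=0$, so that $I\subset(-L,L+k)$. In this range, $\cN(J)$ is exactly the set of positions whose residue lies in $[k,L)$. The interval $I$ contains each residue once.
\end{proof}

\subsection{Recoverable Systems and Capacity}

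\begin{defn}[\cite{EB}]
A nonempty shift-invariant set $X\subseteq Q^{\Z}$ is \emph{$(k,l)$-recoverable} if there is a rule $f:Q^l\times Q^l\to Q^k$ such that, for all $x\in X$ and $\beta\in\Z$,
\begin{equation}
x_{[\beta,\beta+k)}=f\big(x_{[\beta-l,\beta)},\,x_{[\beta+k,\beta+L)}\big).
\label{eq:rule}
\end{equation}
Its capacity is $\lim_m\frac1m\log_qB_m$, where $B_m$ is the number of words of length $m$ that occur in $X$. The largest capacity of such a system is $C_q(k,l)$.
\end{defn}

We call $\lambda=q^{C_q(k,l)}$ the optimal \emph{growth rate}. It is at least $1$ and is nondecreasing in $q$.

\subsection{The Graph of a Rule}

A finite word \emph{obeys} $f$ if~\eqref{eq:rule} holds for every burst whose neighborhood lies inside the word. The digraph $\Gamma_f$ has as vertices the $q^{2l}$ words $u\,f(u,v)\,v$ of length $k+2l$. It has an edge $e\to e'$ when $e'$ arises from $e$ by deleting the first letter and appending a letter. Walks of length $m$ in $\Gamma_f$ correspond to words of length $k+2l+m$ that obey $f$.

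The exponential growth rate of the number of these words is the spectral radius of $\Gamma_f$. The same holds if we count only words that extend to bi-infinite sequences~\cite[Ch.~4]{LM}. Hence $\lambda$ is the largest spectral radius among the graphs $\Gamma_f$, and we may bound it from below by counting finite words that obey one rule.

\section{Main Results}
\label{sec:results}

\subsection{Upper and Lower Bounds}

Define the finite set
\begin{equation}
\cS=\{q^{jl/L}:1\le j\le k\}\cup\{q^{jk/L}:1\le j\le l\}.
\end{equation}

\begin{thm}
\label{thm:bounds}
For all $q$, $k$ and $l$ we have $C^-\le C_q(k,l)\le C^+$, where
\begin{align}
C^+&=\frac lL-\frac1{8L\ln q}\,\max_{\xi\in\cS}\frac{\|\xi\|}{\xi},\label{eq:UB}\\
C^-&=\frac lL-\frac{2\log_q(108L)}{L}.\label{eq:LB}
\end{align}
\end{thm}

Thus the gap $l/L-C_q(k,l)$ tends to zero as soon as any one of $q$, $k$, $l$ tends to infinity. The capacity is positive whenever $108L<q^{l/2}$, which allows bursts exponentially longer than the neighborhood. For binary sequences the theorem determines the gap up to a logarithmic factor.

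\begin{corol}
\label{cor:binary}
For all $k$ and $l$,
\begin{equation}
\frac1{35L}\le\frac lL-C_2(k,l)\le\frac{2\log_2L+14}{L}.
\end{equation}
\end{corol}

Appendix~\ref{app:binary} contains the calculation.

We outline the converse for $k=l=1$. Erasing every second letter and restoring the erasures gives $\lambda\le\sqrt q$. Such periodic erasure patterns are a standard device for burst-erasure converses~\cite{MS,EKT}, and they yield the bound $l/L$ in~\cite{EB}. We use this pattern to control the Perron eigenvectors of $\Gamma_f$: if $\lambda$ is close to $\sqrt q$, both are close to constant. We then look at a single step. A nearly constant eigenvector forces most out-degrees to be close to $\lambda$, and out-degrees are integers.

For the lower bound we concatenate random words of length $L$ and let the decoder search over all words and all alignments. Since recovery must be free of errors, we then forbid the triples of consecutive words on which the search can fail.

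\subsection{Perfect Powers}

Our main result characterizes equality in the Elishco--Barg bound.

\begin{thm}
\label{thm:power}
$C_q(k,l)=l/(k+l)$ if and only if $q=t^n$ for an integer $t$, where $n=(k+l)/\gcd(k,l)$.
\end{thm}

The two families in~\cite{EB} are the cases $k=l$ and $l=1$ of the direct part. Our construction interleaves a short burst-erasure code along diagonals, as is done in streaming codes~\cite{MS,MT}. The short code is of the kind constructed by Hollmann and Tolhuizen~\cite{HT}.

\subsection{Large Alphabets}

When $q$ is not a perfect $n$-th power, the gap is controlled by the distance from $q^{1/n}$ to the integers.

\begin{thm}
\label{thm:large}
Let $\tau=q^{1/n}\ge4n^2$. If $k$ divides $l$ or $l$ divides $k$, then
\begin{equation}
\frac1{8L}\cdot\frac{\|\tau\|}{\tau\ln q}\;\le\;\frac lL-C_q(k,l)\;\le\;4n\cdot\frac{\|\tau\|}{\tau\ln q}.
\label{eq:large}
\end{equation}
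The second inequality holds for all $k$ and $l$.
\end{thm}

In particular, for single erasures and any fixed $l$, the converse~\eqref{eq:UB} has the right order for every large $q$.

\subsection{Recovery from Nearest Neighbors}

For $k=l=1$ we also obtain the leading constant.

\begin{thm}
\label{thm:nearest}
Let $k=l=1$. Let $t$ be the integer nearest to $\sqrt q$, and put $\theta=\|\sqrt q\|$ and $b=\min\{t,q/t\}$. Then for every $q\ge2$,
\begin{equation}
b\le\lambda\le b+52\,\theta^2 .
\label{eq:nearest}
\end{equation}
Moreover, $\lambda\ge b+\theta^2/2$ if $q=t^2+2j$ with $1\le j\le t/2$.
\end{thm}

We have $b=\sqrt q-\theta$ if $t\le\sqrt q$, and $b=\sqrt q-\theta+\theta^2/t$ otherwise. Therefore
\begin{equation}
\lambda=\sqrt q-\theta+O(\theta^2),
\end{equation}
and the order of the error term cannot be improved. Just above a square, extra letters have no first-order value. Just below a square, each missing letter costs twice what the bound $\sqrt q$ suggests.

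\subsection{Long Neighborhoods}

If the rule may depend on the position, then $k$ redundant letters per $L$ suffice over every alphabet (see Section~\ref{sec:power}). With a single rule and a fixed burst length, the redundancy has the same order but a strictly larger constant.

\begin{thm}
\label{thm:long}
Fix $q$ and $k$. For all sufficiently large $l$,
\begin{align}
L\big(1-C_q(k,l)\big)&\ge k+\frac1{32\ln q},\label{eq:longLB}\\
L\big(1-C_q(k,l)\big)&\le 5\big(k+4+\log_q(10k)\big).\label{eq:longUB}
\end{align}
In particular, $l/L-C_q(k,l)=\Theta(1/l)$.
\end{thm}

\section{General Upper and Lower Bounds: Proof of Theorem~\ref{thm:bounds}}
\label{sec:bounds}

\subsection{Achievability}

Let $M=\lfloor q^l/(3888L^2)\rfloor$. We show that $\lambda^L\ge M/2$ if $M\ge1$. This implies~\eqref{eq:LB}, because $\lambda\ge1$, $\max\{1,\lfloor y\rfloor/2\}\ge y/3$ for all $y>0$, and $3\cdot3888=108^2$.

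\subsubsection{Codebooks}
For each label $(c,w)\in\Z_3\times\{1,\dots,M\}$, draw a codeword uniformly from $Q^L$, independently of the others. An index sequence $w_0,w_1,\dots$ is encoded by writing the codeword with label $(i\bmod3,\,w_i)$ on the block $[iL,(i+1)L)$.

\subsubsection{Recovery rule}
A \emph{placement} for a burst $J$ consists of a label and an interval $I$ of length $L$ that meets $J$. It \emph{fits} if the codeword with that label, written on $I$, agrees with the observed letters on $I\cap\cN(J)$. For each position in $J$, the rule $f$ takes the first fitting placement that covers the position, in a fixed order relative to $J$, and outputs its letter there. If there is none, it outputs a fixed letter. The rule depends only on the letters in $\cN(J)$.

\subsubsection{Bad triples}
Fix $c\in\Z_3$ and indices $(w_{-1},w_0,w_1)$. For $i=-1,0,1$, write the codeword with label $(c+i,w_i)$ on $[iL,(i+1)L)$. The three labels are distinct, so the resulting word $x$ on $[-L,2L)$ has independent uniform letters. Call these three pairs of label and interval \emph{true}, and all others \emph{false}. The triple is \emph{bad} for $c$ if a false placement fits for some burst starting in $[0,L)$. The neighborhood of every such burst lies in $[-L,2L)$.

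For a given burst, a false placement on $I=[s,s+L)$ fits with probability exactly $q^{-l}$. If its label is not used in $x$, this follows from independence and Lemma~\ref{lem:window}. Otherwise the label is used on $[s_0,s_0+L)$ for some $s_0\ne s$. Fitting then means that $x_i=x_{i+s_0-s}$ for $l$ distinct positions $i$. The pairs $\{i,i+s_0-s\}$ are the $l$ edges of a forest, so the probability is again $q^{-l}$.

There are $L$ bursts, at most $2L$ intervals for each burst, and $3M$ labels. The expected fraction of bad triples, summed over the three values of $c$, is therefore at most
\begin{equation}
18L^2Mq^{-l}\le1/216 .
\end{equation}
Fix codebooks with at most $M^3/216$ bad triples for each $c$.

\subsubsection{Expurgation}
The following notions depend on $i\bmod3$. Call a pair $(w_i,w_{i+1})$ bad if more than $M/6$ values of $w_{i+2}$ complete it to a bad triple. There are at most $M^2/36$ bad pairs. Call an index $w_i$ bad if more than $M/6$ values of $w_{i+1}$ complete it to a bad pair. There are at most $M/6$ bad indices.

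Choose a good index $w_0$, and then a good index $w_1$ such that $(w_0,w_1)$ is good. Suppose that $(w_i,w_{i+1})$ and $w_{i+1}$ are good. Then at least $M-3M/6$ values of $w_{i+2}$ make the new triple, the new pair and the new index all good. So there are at least $(M/2)^{m-2}$ index sequences of length $m$ without a bad triple.

Encode such a sequence, and consider a burst that starts in a block other than the first or last. Each of its positions is covered by a true placement, which fits, and no false placement fits. Hence the word formed by the $m-2$ inner blocks obeys $f$. This word determines the inner indices, since a second label with the same codeword would give a false placement that fits. We obtain at least $(M/2)^{m-2}/M^2$ words of length $(m-2)L$ that obey $f$. Thus $\lambda^L\ge M/2$.

\subsection{Converse}
\label{subsec:converse}

Let $f$ be an optimal rule and let $A$ be the adjacency matrix of $\Gamma_f$, so that $A$ has spectral radius $\lambda$.

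\begin{lemma}
\label{lem:walks}
A walk of length $L$ in $\Gamma_f$ is determined by its first vertex and the last $l$ letters that it appends. A walk of length $2L$ is determined by its first and last vertices.
\end{lemma}
\begin{proof}
In both cases the unspecified letters of the corresponding word form a burst, and its neighborhood is specified.
\end{proof}

By the Perron--Frobenius theorem for nonnegative matrices, there are nonnegative vectors $r$ and $y$ with $Ar=\lambda r$ and $yA=\lambda y$, each with largest entry $1$. Irreducibility is not needed. Let $\mu=y/\sum_ey(e)$, a probability distribution on the vertices. For every function $\phi$ on the vertices and every $j\ge0$,
\begin{equation}
\E_\mu[A^j\phi]=\lambda^j\,\E_\mu[\phi].
\label{eq:push}
\end{equation}
Define
\begin{equation}
\delta=\ln\frac{q^l}{\lambda^L},\qquad D=\frac{q^{2l}}{\lambda^{2L}}-1=\exp(2\delta)-1 .
\end{equation}
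The bound~\eqref{eq:UB} is equivalent to $\|\xi\|\le8\delta\xi$ for all $\xi\in\cS$.

\begin{lemma}
\label{lem:flat}
We have $\delta\ge0$ and $\E_\mu[\one-r]\le D$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:walks}, the entries of $A^{2L}$ are $0$ or $1$. Evaluating $A^{2L}r=\lambda^{2L}r$ at a vertex where $r=1$ gives
\[
\lambda^{2L}\le\sum_er(e)\le q^{2l}.
\]
In the same way $\sum_ey(e)\ge\lambda^{2L}$, so $\mu(e)\le\lambda^{-2L}$ for all $e$. Therefore
\[
\E_\mu[\one-r]\le\lambda^{-2L}\sum_e\big(1-r(e)\big)\le\frac{q^{2l}-\lambda^{2L}}{\lambda^{2L}}.\qedhere
\]
\end{proof}

If $Z$ is an integer-valued random variable with mean $\nu$, then
\begin{equation}
\|\nu\|\le\E|Z-\nu|=2\,\E(Z-\nu)_+ .
\label{eq:integer}
\end{equation}
We apply this to two kinds of counts.

\subsubsection{Free continuations}
Let $\xi=q^{jl/L}$ with $1\le j\le k$. Draw $e$ from $\mu$, and let $Z=(A^j\one)(e)$ be the number of walks of length $j$ from $e$. By~\eqref{eq:push} its mean is
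\[
\nu=\lambda^j=\xi\exp(-j\delta/L).
\]
Since $r\le1$,
\[
A^j\one=\lambda^jr+A^j(\one-r)\le\nu\one+A^j(\one-r).
\]
The last term is nonnegative, so~\eqref{eq:push}, \eqref{eq:integer} and Lemma~\ref{lem:flat} give
\begin{equation}
\|\nu\|\le\E|Z-\nu|\le2\nu D .
\label{eq:free}
\end{equation}

\subsubsection{Continuations with a prescribed ending}
Let $\xi=q^{jk/L}$ with $1\le j\le l$. Draw $e$ from $\mu$, and independently draw $z$ uniformly from $Q^{l-j}$. Let $\mathcal W$ be the set of walks of length $L-j$ from $e$ whose last $l-j$ appended letters spell $z$. Put $Z=|\mathcal W|$. By~\eqref{eq:push} its mean is
\[
\nu=\lambda^{L-j}q^{j-l}=\xi\exp\big(-(L-j)\delta/L\big).
\]

Extend the walks in $\mathcal W$ by $j$ steps in all possible ways. By Lemma~\ref{lem:walks} there are at most $q^j$ extended walks in total. Write $e_\omega$ for the last vertex of $\omega\in\mathcal W$. The sum of $r$ over the last vertices of the extended walks is $\lambda^j\sum_{\omega}r(e_\omega)$, and so this quantity is at most $q^j$. Hence
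\[
Z\le(q/\lambda)^j+\sum_{\omega\in\mathcal W}\big(1-r(e_\omega)\big).
\]
The first term equals $\nu\exp(\delta)\le\nu(1+D/2)$. The second is nonnegative, and by~\eqref{eq:push} its mean is $\nu\,\E_\mu[\one-r]\le\nu D$. Now~\eqref{eq:integer} gives
\begin{equation}
\|\nu\|\le3\nu D .
\end{equation}

\subsubsection{Completing the proof}
In both cases $\xi\exp(-\delta)\le\nu\le\xi$. Consequently
\begin{equation}
\|\xi\|\le(\xi-\nu)+\|\nu\|\le\xi(\delta+3D).
\end{equation}
If $\delta\le1/24$, then $D\le2.1\,\delta$ and so $\|\xi\|\le8\delta\xi$. If $\delta>1/24$, the same conclusion holds because $\|\xi\|\le\xi/3$ for all $\xi\ge1$. This proves~\eqref{eq:UB}.

\section{Perfect Powers: Proof of Theorem~\ref{thm:power}}
\label{sec:power}

\subsection{Coding Scheme}
\label{subsec:diagonal}

The following lemma is due to Hollmann and Tolhuizen~\cite{HT} over finite fields. We need it over $\Z_t$, so Appendix~\ref{app:matrix} gives the recursive argument over the integers.

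\begin{lemma}
\label{lem:matrix}
For all positive integers $a$ and $c$, there is an $a\times(a+c)$ integer matrix in which every $a$ cyclically consecutive columns have determinant $\pm1$.
\end{lemma}

With $(a,c)=(l,k)$, Lemmas~\ref{lem:window} and~\ref{lem:matrix} give a block code of rate $l/L$ over $\Z_q$ that repairs every burst from its neighborhood, provided that the decoder knows the block boundaries. We remove this proviso by starting a codeword at every position.

Let $q=t^n$ and $Q=\Z_t^n$. Put $a=l/g$, and let $G$ be an $a\times n$ matrix from Lemma~\ref{lem:matrix}. For every $s\in\Z$ choose a message $z_s\in\Z_t^a$, and let $(c_{s,0},\dots,c_{s,n-1})=z_sG$. The letter at position $i$ is
\begin{equation}
x_i=\big(c_{i,0},\,c_{i-g,1},\,\dots,\,c_{i-(n-1)g,\,n-1}\big).
\label{eq:diagonal}
\end{equation}
Thus $c_{s,j}$ is stored at position $s+jg$, which lies in $I_s=[s,s+L)$. The set of all sequences~\eqref{eq:diagonal} is shift-invariant.

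Suppose that a burst $J$ erases a coordinate of codeword $s$. Then $I_s$ meets $J$. By Lemma~\ref{lem:window}, the neighborhood of $J$ contains $s+jg$ for $l/g=a$ values of $j$ that are cyclically consecutive modulo $n$. The corresponding columns of $G$ form an invertible matrix over $\Z_t$, so these coordinates determine $z_s$. The computation depends only on the offset of $s$ from $J$. It therefore defines a single rule $f$.

A word of length $m$ determines at least $m-L$ of the messages. Hence $\lambda\ge t^a=q^{l/L}$. Together with~\eqref{eq:UB}, this gives $C_q(k,l)=l/L$.

\subsection{Converse}

If $C_q(k,l)=l/L$, then~\eqref{eq:UB} shows that $\xi=q^{l/L}=q^{a/n}$ is an integer. We have $q^a=\xi^n$ and $\gcd(a,n)=1$. So the exponent of every prime in $q$ is divisible by $n$.

\section{Large Alphabets: Proof of Theorem~\ref{thm:large}}
\label{sec:large}

\subsection{Achievability}

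Let $t$ be the integer nearest to $\tau$, and put $a=l/g<n$. The second inequality in~\eqref{eq:large} says that
\begin{equation}
\ln(\tau^a/\lambda)\le4n\|\tau\|/\tau .
\label{eq:largegoal}
\end{equation}
If $t\le\tau$, we use only $t^n$ letters. Then $\lambda\ge t^a$ by Theorem~\ref{thm:power}, and $a\ln(\tau/t)\le n\|\tau\|/t\le2n\|\tau\|/\tau$.

If $t>\tau$, we take the system~\eqref{eq:diagonal} over $\Z_t^n$ and forbid any $t^n-q$ of its letters. The fraction of forbidden letters is
\[
p=1-(\tau/t)^n\le n\|\tau\|/\tau\le1/(8n).
\]
Choose the messages independently and uniformly. The coordinates of $x_i$ come from different codewords. Each is uniform, because every column of $G$ belongs to an invertible submatrix. So $x_i$ is forbidden with probability $p$. It shares messages with only $2n-2$ other letters.

We use the Lov\'asz local lemma in the following form~\cite[Lemma~5.1.1]{AS}. Suppose that each of $m$ events is mutually independent of all but at most $d$ of the others, and has probability at most $\gamma(1-\gamma)^d$, where $0\le\gamma<1$. Then with probability at least $(1-\gamma)^m$ none of them occurs. Here we may take $d=2n-2$ and $\gamma=2p$, because $(1-2p)^{2n-2}\ge1-4np\ge1/2$.

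Every word of length $m$ has probability at most $t^{-a(m-L)}$. Hence at least $t^{a(m-L)}(1-2p)^m$ words of length $m$ over the remaining $q$ letters obey $f$. They still obey it after we redefine those values of $f$ that contain a forbidden letter. Thus $\lambda\ge t^a(1-2p)\ge\tau^a(1-2p)$. Since $-\ln(1-2p)\le4p$, we obtain~\eqref{eq:largegoal}.

\subsection{Converse}

If $l$ divides $k$, then $\tau=q^{l/L}$. If $k$ divides $l$, then $\tau=q^{k/L}$. In either case $\tau\in\cS$, and~\eqref{eq:UB} gives the first inequality in~\eqref{eq:large}.

\section{Nearest Neighbors: Proof of Theorem~\ref{thm:nearest}}
\label{sec:nearest}

\subsection{Achievability}

Let $B$ be a $0$--$1$ matrix with $q$ ones, and use the edges of its digraph as letters. In a walk, each edge is determined by the edges before and after it. So $\lambda$ is at least the spectral radius of $B$. This is the de Bruijn subgraph construction of~\cite{EB}.

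If $q\ge t^2$, then $\lambda\ge t=b$ by using only $t^2$ letters. If $q<t^2$, take a symmetric $t\times t$ matrix with $q$ ones. The Rayleigh quotient of the all-ones vector gives $\lambda\ge q/t=b$.

Now let $q=t^2+2j$ with $1\le j\le t/2$, so that $b=t$ and $\theta\le j/t$. Following~\cite{BH,friedland}, border the $t\times t$ all-ones matrix symmetrically by a row and a column with $j$ ones each and a zero in the corner. The vector $(1,\dots,1,j/t)$ gives
\[
\lambda\ge\frac{t^2+2j^2/t}{t+j^2/t^2}\ge t+\frac{j^2}{2t^2}\ge b+\frac{\theta^2}2 .
\]

\subsection{Converse}

We know that $\sqrt q-\theta\le b\le\lambda\le\sqrt q$. This settles the case $\theta=0$. If $q<100$ is not a square, then $\theta\ge1/(\sqrt q+t)\ge1/20$, and so $\lambda\le b+\theta\le b+20\theta^2$.

Assume from now on that $q\ge100$. We keep the notation of Section~\ref{subsec:converse}. Let $d=A\one$ be the vector of out-degrees, and call a vertex $e$ \emph{irregular} if $d(e)\ne t$. We first show that irregular vertices are rare, and then that growth beyond $b$ can arise only at them.

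\subsubsection{Irregular vertices are rare}
Since $\theta/\sqrt q\le1/20$,
\[
D\le(1-\theta/\sqrt q)^{-4}-1\le5\theta/\sqrt q\le1/4 .
\]
By~\eqref{eq:free} with $j=1$, we have $\E_\mu|d-\lambda|\le2\lambda D\le10\theta$. Also $|\lambda-t|\le2\theta$. Since $d-t$ is an integer, and by Lemma~\ref{lem:flat},
\begin{equation}
\mu(d\ne t)\le12\theta,\qquad\E_\mu[r]\ge3/4 .
\label{eq:rare}
\end{equation}

Let $\sigma=q/b^2\ge1$. For a walk $\omega=(e_0,\dots,e_m)$, let $N(\omega)$ be the number of indices $i<m$ for which $e_i$ is irregular. Define
\[
F_m(e)=\sum_{\omega:\,e_0=e}\sigma^{-N(\omega)},
\]
where the sum is over walks of length $m$.

Give each walk of length $m$ the probability
\[
\frac{\mu(e_0)\,r(e_m)}{\lambda^m\,\E_\mu[r]}\le\frac43\lambda^{-m}.
\]
By the eigenvector equations these probabilities sum to $1$, and every $e_i$ has the distribution $\mu(e)r(e)/\E_\mu[r]$. So $\E N\le16\theta m$ by~\eqref{eq:rare}. Jensen's inequality gives
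\begin{equation}
\sum_eF_m(e)\ge\tfrac34\lambda^m\,\E\sigma^{-N}\ge\tfrac34\lambda^m\sigma^{-16\theta m}.
\label{eq:Flower}
\end{equation}

\subsubsection{Growth of the weighted count}
Let $\phi=\one$ if $t\le\sqrt q$, and $\phi=d$ otherwise. Lemma~\ref{lem:walks} gives $A^2\one\le q\one$, and hence also $A^2d=A(A^2\one)\le qd$. In both cases, therefore,
\begin{equation}
A^2\phi\le q\phi=\sigma b^2\phi .
\label{eq:two}
\end{equation}
At a vertex $e$ with $d(e)=t$ we have in addition
\begin{equation}
(A\phi)(e)\le b\,\phi(e).
\label{eq:one}
\end{equation}
Indeed, if $t\le\sqrt q$, both sides equal $t$. Otherwise $(A\phi)(e)=(A^2\one)(e)\le q=bt$.

We claim that $F_m\le qb^m\phi$ for all $m\ge1$. For $m=1,2$ this holds because $F_m\le q$, $b\ge1$, and $F_m(e)=0$ when $d(e)=0$. Let $m\ge3$. If $d(e)=t$, then $F_m(e)=(AF_{m-1})(e)$, and the claim follows by induction from~\eqref{eq:one}. If $e$ is irregular, then $F_m(e)\le\sigma^{-1}(A^2F_{m-2})(e)$, and it follows from~\eqref{eq:two}.

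\subsubsection{Completing the proof}
Comparing the claim with~\eqref{eq:Flower} and letting $m\to\infty$ gives $\lambda\le b\,\sigma^{16\theta}$. Since $\ln\sigma=2\ln(\sqrt q/b)\le2\theta/b$,
\[
\lambda\le b\exp(32\theta^2/b).
\]
As $b\ge9.5$ and $\theta\le1/2$, the exponent is below $0.85$. On $[0,0.85]$ we have $\exp(y)\le1+1.6y$. Hence $\lambda\le b+52\theta^2$.

\section{Long Neighborhoods: Proof of Theorem~\ref{thm:long}}
\label{sec:long}

\subsection{Achievability}

We mark block boundaries by a prefix that occurs nowhere else, as in Gilbert's synchronization scheme~\cite{gilbert}. The marker takes about $\log_ql$ letters. We regain this cost by letting the lengths of the blocks carry information.

Let $Q=\Z_q$ and $h=\lceil\log_ql\rceil$. Take $l$ so large that $h>k$, $l\ge20k$ and $h+k+3\le l/4$. A \emph{block} is a word
\[
1\,0^h\,1\;w\;1\;p
\]
with the following properties.
\begin{itemize}
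\item Its length is a multiple of $k$ between $l/4$ and $l/2$.
\item The word $w$ contains no run of $h$ zeros.
\item The word $p\in Q^k$ is chosen so that, in each residue class of positions modulo $k$, the letters of the block sum to zero.
\end{itemize}
The system consists of all bi-infinite concatenations of blocks, with all their shifts.

The marker $10^h1$ occurs only at the beginnings of blocks, and any $l$ consecutive positions contain a complete marker. The decoder finds one marker on each side of the burst. The segment from the start of the first marker to just before the second is a concatenation of blocks, so each of its residue classes modulo $k$ sums to zero. Exactly one letter in each class is erased, and all the other letters of the segment lie in the neighborhood. The system is therefore $(k,l)$-recoverable.

Let $n_j$ be the number of blocks of length $j$. By the union bound, a fraction at least $1-(l/2)q^{-h}\ge1/2$ of the words $w$ have no run of $h$ zeros. So for each allowed $j$,
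\[
n_j\ge\tfrac12q^{\,j-h-k-3}\ge\frac{q^j}{2l\,q^{k+4}} .
\]
There are at least $l/(5k)$ allowed lengths. Hence
\[
\sum_jn_jq^{-j}\ge\kappa,\qquad\text{where }\kappa=\frac1{10k\,q^{k+4}} .
\]
Concatenations of blocks are uniquely parsed, so their growth rate is the positive root $y$ of $\sum_jn_jy^{-j}=1$. At $y=q\kappa^{4/l}$ the sum is at least $1$, because $j\ge l/4$. Thus $\lambda\ge q\kappa^{4/l}$, that is,
\[
1-C_q(k,l)\le\frac4l\big(k+4+\log_q(10k)\big).
\]
Since $L\le5l/4$, this gives~\eqref{eq:longUB}.

\subsection{Converse}

The numbers $q^{jk/L}$, $0\le j\le l$, form a geometric progression that starts at $1$. As $l\to\infty$, its ratio tends to $1$ and its last term tends to $q^k\ge2$. For large $l$, some $\xi\in\cS$ therefore lies between $1.4$ and $1.6$. Then $\|\xi\|/\xi\ge1/4$, and~\eqref{eq:UB} gives~\eqref{eq:longLB}.

\section{Conclusions}
\label{sec:concl}

We have shown that $(k,l)$-recoverable systems attain the rate $l/(k+l)$ exactly when the alphabet size is a perfect $(k+l)/\gcd(k,l)$-th power. For every other alphabet, the use of a single repair rule has a positive cost, which is at most $O(\log(k+l))$ bits per $k+l$ letters. The integrality bound gives the exact order of this cost for large alphabets when one of $k,l$ divides the other, and for long neighborhoods. For $k=l=1$ the optimal growth rate is $\sqrt q-\|\sqrt q\|+O(\|\sqrt q\|^2)$.

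Three questions remain open. The first is whether the logarithm in Corollary~\ref{cor:binary} is needed when $k$ and $l$ grow together. The second is whether the first inequality in~\eqref{eq:large} holds, with some constant, when neither of $k,l$ divides the other. The third is the exact value of $C_q(1,1)$ for non-square $q\ge3$.

\appendices

\section{Proof of Corollary~\ref{cor:binary}}
\label{app:binary}

The second inequality follows from~\eqref{eq:LB}, since $2\log_2108<14$. For the first, put $\alpha=2^{\min\{k,l\}/L}\le\sqrt2$. The set $\cS$ contains $\alpha^j$ for $1\le j\le\max\{k,l\}$, and the last of these numbers is $2^{kl/L}\ge\sqrt2$. Let $\xi$ be the first of them that is at least $2^{1/4}$. Then $\xi<2^{3/4}$, so
\[
\frac{\|\xi\|}{\xi}=\min\Big\{1-\frac1\xi,\;\frac2\xi-1\Big\}\ge1-2^{-1/4}>0.159 .
\]
Since $0.159/(8\ln2)>1/35$, the claim follows from~\eqref{eq:UB}.

\section{Proof of Lemma~\ref{lem:matrix}}
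\label{app:matrix}

Call a matrix with the stated property \emph{$(a,c)$-good}. The matrix $[\,I_a\;I_a\,]$ is $(a,a)$-good. By the Euclidean algorithm, it suffices to pass from $(a,c)$ to $(a,a+c)$ and to $(c,a)$. Let $G=[\,G_1\;G_2\,]$ be $(a,c)$-good, where $G_1$ is square.

\textbf{Step 1:} The matrix $[\,G_1\;G_1\;G_2\,]$ is $(a,a+c)$-good. A cyclic window of $a$ columns that starts in the first copy of $G_1$ is a permutation of the columns of $G_1$. Every other window is a cyclic window of $G$.

\textbf{Step 2:} Multiplying by the integer matrix $G_1^{-1}$, we may assume that $G=[\,I_a\;P\,]$. Let $H=[\,P^{T}\;I_c\,]$. Choose $a$ columns of $G$, consisting of a set $S_1$ of columns of $I_a$ and a set $S_2$ of columns of $P$. Up to sign, their determinant is the minor of $P$ on the rows outside $S_1$ and the columns in $S_2$. The determinant of the complementary $c$ columns of $H$ is the same minor, up to sign. The complement of a cyclic interval is a cyclic interval, so $H$ is $(c,a)$-good.

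\end{document}
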